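\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\begin{document}

\title{\bf On the general solution of some classes of $(n+1)$-dimensional nonlinear partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a family of nonlinear PDE with rectangular matrix coefficients for which Zenchuk's algebraic dressing gives particular solutions. For $n=2$ it contains all evolution systems of that construction, and we prove that they are equivalent to nonabelian Chern--Simons--Schr\"odinger equations. If the dispersion acts along one axis, we obtain the general solution, with twice as many arbitrary functions as the dressing provides, and solve the Cauchy problem. Otherwise the algebra of polynomial symmetries is finite-dimensional. For $n\ge3$ every solution is a quotient of Wronskians.
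\end{abstract}

\section{Introduction}

Dressing methods \cite{ZS,OSTT} reduce nonlinear PDE in $(1+1)$ and $(2+1)$ dimensions to linear problems. Their multidimensional versions usually give only particular solutions, and it is hard to say how much of the solution space these fill. Examples are the generalized Sato equation \cite{Z1}, the method of algebraic matrix equations \cite{Z2,Z} and the partially integrable systems of \cite{ZSa}. In \cite{Z}, Zenchuk attached a nonlinear system to any $n$ constant $M\times R$ matrices $P_i$ of rank $R$ and an operator $\partial_t+\sum\alpha_k\partial_k^2$. The case $R=M$ leads to equations of Davey--Stewartson type. For $R<M$ he found new equations, with particular solutions depending on functions of $n$ variables. To our knowledge, neither their general solution nor the solution of their Cauchy problem has been obtained.

We consider a family of matrices $P_i$, labelled by positive integers $r,s$, which exists for every $n\ge2$. For $n=2$ it exhausts the cases in which the equation of \cite{Z} determines the time derivative of the unknown. Our results are these.
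\begin{enumerate}
\item For $n=2$ the equation is equivalent to a Chern--Simons--Schr\"odinger system. The solutions of \cite{Z} are exactly those with zero curvature.
\item For $n=2$ and $\alpha_2=0$, which includes the example of \cite{Z}, we find all solutions. For imaginary $\alpha_1$ we solve the Cauchy problem with arbitrary Schwartz data and determine the exact lifespan.
\item For $n=2$ there are infinitely many independent polynomial symmetries if and only if $\alpha_1\alpha_2=0$. So the commuting flows asserted in \cite{Z} do not in general extend to polynomial flows on all solutions.
\item For $n\ge3$ and any $\alpha_k$, every solution is of Wronskian form.
\end{enumerate}

Several ingredients are known. The multidimensional Wronskians are those of \cite{Z1}, where they give particular solutions. The gauge equations are a complexified form of the Jackiw--Pi model \cite{JP} and its nonabelian versions \cite{DJPT}. The Painlev\'e analysis of the abelian model with isotropic dispersion \cite{KPP,LVW} suggests that it is not integrable. The linear algebra of Lemma~\ref{normal} is that of the ADHM description of the Hilbert scheme of points \cite{N}. For symmetries we use the resonance argument of Zakharov and Schulman \cite{ZSch} in symbolic form \cite{MNW}.

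The paper is arranged as follows. Section~2 introduces curvature into the algebraic algorithm and proves that the new algorithm is complete for $n=2$. Its subsections treat the general solution, the Cauchy problem, commuting flows and the case $n\ge3$. Section~3 applies the results to the six-field system of \cite{Z}.

\section{General algorithm}

All functions are smooth and complex valued, $\partial_k=\partial/\partial x_k$, and a box is a product of open intervals. The unknown $V$ is an $R\times M$ matrix. Put
\begin{gather*}
U_i=VP_i,\qquad f_{ij}=\partial_iU_j-\partial_jU_i+[U_i,U_j],\\
\Theta_{ij}(X)=P_iXP_j-P_jXP_i,\qquad \cM=\partial_t+\sum_k\alpha_k\partial_k^2 .
\end{gather*}
After collecting terms, eqs.~(11) and (12) of \cite{Z} read
\begin{gather}
P_if_{jk}+P_jf_{ki}+P_kf_{ij}=0,\label{con}\\
\Theta_{ij}\Big(\cM V+2\sum_k\alpha_kU_k\partial_kV\Big)=2\sum_k\alpha_kP_k\partial_kf_{ij}.\label{ev}
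\end{gather}
They are imposed for all values of the indices. For $n=2$ eq.~(\ref{con}) is void, and we write $\Theta=\Theta_{12}$, $f=f_{12}$. The solutions of \cite{Z} are $V=\pi U$, where $\pi$ selects the first $R$ rows and
\begin{equation}\label{old}
\Psi U=\Phi,\qquad \partial_i\Psi=\Psi B_i+\Phi P_i\pi,\qquad \cM\Psi=\cM\Phi=0 .
\end{equation}
Here $\Psi$ is invertible, of any size, and the constant matrices $B_i$ commute and satisfy $P_i\pi B_j=P_j\pi B_i$.

Let us specify the matrices $P_i$. Denote by $H_p$ the space of $\C^s$-valued homogeneous polynomials of degree $p$ in $\xi_1,\dots,\xi_n$, with $H_p=0$ for $p<0$. We take
\begin{equation}\label{P}
P_i=\text{multiplication by }\xi_i:\ H_{r-1}\to H_r .
\end{equation}
The formula $\Theta_{ij}(X)=\xi_iX\xi_j-\xi_jX\xi_i$ then makes sense for any linear map $X:H_r\to H_p$.

\begin{lemma}\label{inj}
(a) If $X:H_r\to H_p$, $p<r$, and all $\Theta_{ij}(X)$ vanish, then $X=0$.

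(b) Let $n=2$ and let $P_1,P_2$ be any $M\times R$ matrices of rank $R$. Then $\Theta$ is invertible if and only if, in suitable bases, the $P_i$ have the form (\ref{P}) for some $r,s\ge1$.
\end{lemma}

\begin{proof}
(a) For $c\in\C^s$ the Laurent polynomial $X(mc)/m$ is the same for all monomials $m$ of degree $r$. Taking $m=\xi_1^r$ and $m=\xi_2^r$ shows that it is a polynomial. Its degree is negative, so it vanishes.

(b) Sufficiency follows from (a), since $\Theta$ acts between spaces of equal dimension. For necessity we use Kronecker's theorem \cite[Ch.~XII]{G}: a pair with injective $P_1$ is a direct sum of a square pair $(1,\Lambda)$ and pairs (\ref{P}) with $s=1$ and degrees $r_a\ge0$. The identity of the square block lies in $\ker\Theta$. If $r_b>r_a$, so does the multiplication by $\xi_1^{r_b-r_a-1}$ from $H_{r_a}$ to $H_{r_b-1}$. Hence the square block is absent and all $r_a$ are equal.
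\end{proof}

From now on (\ref{P}) is assumed. Let $E=H_{r-1}\oplus\dots\oplus H_0\cong\C^N$, with projection $\pi:E\to H_{r-1}$ and inclusion $\iota:H_0\to E$. Unless otherwise stated, $B_i$ is the multiplication by $\xi_i$ on $E$, set equal to zero on $H_{r-1}$.

Until Section~2.4 we take $n=2$. Then
\[
R=sr,\qquad M=s(r+1),\qquad N=sr(r+1)/2,\qquad RM=2sN,
\]
and (\ref{ev}) is a polynomial evolution equation $V_t=\cK[V]$.

We keep the equation $\Psi U=\Phi$, but build its columns from covariant derivatives. Let $A_\mu$, $\mu=1,2,t$, be $N\times N$ matrices, $S$ an $N\times s$ matrix and $T$ an $s\times N$ matrix. Put $\nabla_\mu=\partial_\mu+A_\mu$ on columns, $\nabla_\mu T=\partial_\mu T-TA_\mu$, $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ and $G_k=S\nabla_kT-(\nabla_kS)T$. The Chern--Simons--Schr\"odinger system consists of the constraint
\begin{equation}\label{gauss}
F_{12}=ST
\end{equation}
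and the evolution equations
\begin{equation}\label{css}
\begin{gathered}
\nabla_tS+\sum_k\alpha_k\nabla_k^2S=0,\qquad \nabla_tT-\sum_k\alpha_k\nabla_k^2T=0,\\
F_{t1}=-\alpha_2G_2,\qquad F_{t2}=\alpha_1G_1 .
\end{gathered}
\end{equation}
Set $e_{ab}=\nabla_1^a\nabla_2^bS$. The rule $\xi_1^a\xi_2^bc\mapsto e_{ab}c$ defines a matrix $\Psi$ on $E$ and a matrix $\Phi$ on $H_r$. We call the fields \emph{regular} if $\det\Psi\ne0$, and then put
\begin{equation}\label{V}
\Psi U=\Phi,\qquad V=\pi U .
\end{equation}
The gauge transformation $A_\mu\to g^{-1}A_\mu g+g^{-1}\partial_\mu g$, $S\to g^{-1}S$, $T\to Tg$ multiplies $\Psi$ and $\Phi$ by $g^{-1}$. So $V$ is gauge invariant, and regular fields have a unique \emph{normal} gauge, in which $\Psi=1$.

Let $\mathcal F_m$ consist of the sums $\sum_{a+b\le m}e_{ab}c_{ab}$ with functions $c_{ab}$ as coefficients, and let $\rho=TS$. By (\ref{gauss}), $[\nabla_1^a,\nabla_2]=\sum_{j<a}\nabla_1^j\,ST\,\nabla_1^{a-1-j}$. Therefore
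\begin{equation}\label{order}
\nabla_1e_{ab}=e_{a+1,b},\qquad
\nabla_2e_{ab}\equiv e_{a,b+1}-\delta_{b0}\,e_{a-1,0}\,\rho\pmod{\mathcal F_{a+b-2}},
\end{equation}
where $e_{-1,0}=0$. In particular $\nabla_i\mathcal F_m\subset\mathcal F_{m+1}$.

Let us show first that (\ref{gauss}) puts no restriction on $V$.

\begin{lemma}\label{normal}
Every function $V(x)$ arises by (\ref{V}) from exactly one normal solution $(A_1,A_2,S,T)$ of (\ref{gauss}). Its entries are polynomials in $V$ and its derivatives. For $V=0$ it is $(B_1,B_2,\iota,0)$.
\end{lemma}

\begin{proof}
Put $\hat A_i=A_i-B_i$. Normality means that $S=\iota$ and
\begin{equation}\label{slice}
\hat A_1H_p=0,\qquad \hat A_2\,\xi_2^p\C^s=0\qquad(p\le r-2).
\end{equation}
Then $V=v(\hat A)$, where $v(\hat A)\,\xi_1q=\pi\hat A_1q$ for $q\in H_{r-1}$ and $v(\hat A)\,\xi_2^rc=\pi\hat A_2\xi_2^{r-1}c$. Eq.~(\ref{gauss}) becomes
\begin{equation}\label{rec}
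\Lambda(\hat A,T):=[B_1,\hat A_2]-[B_2,\hat A_1]-\iota T
=\partial_2\hat A_1-\partial_1\hat A_2-[\hat A_1,\hat A_2].
\end{equation}

We claim that the linear map $(\Lambda,v)$ is bijective on the space of constant $(\hat A,T)$ satisfying (\ref{slice}). Without the restriction (\ref{slice}), $\Lambda$ is onto. Indeed, a matrix $Z$ that is trace-orthogonal to its image commutes with $B_1,B_2$ and satisfies $Z\iota=0$, so $Z=0$. Adding $[B_i,g]$ to $\hat A_i$ does not change $\Lambda$. We achieve (\ref{slice}) in this way by setting
\[
g\iota=0,\qquad g\,\xi_2^{b+1}c=(B_2g+\hat A_2)\xi_2^bc,\qquad
g\,\xi_1q=(B_1g+\hat A_1)q ,
\]
recursively in the degree. So $\Lambda$ remains onto under (\ref{slice}). Next, $\hat A_i=XP_i\pi$, $T=0$ satisfies (\ref{slice}) and gives $\Lambda=0$, $v=X$, for any $X:H_r\to H_{r-1}$. Thus $(\Lambda,v)$ is onto. Its domain has dimension $NR+N(N-R+s)+sN=N^2+RM$, the same as its target. This proves the claim.

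Give the block $H_p\to H_q$ of $\hat A_i$ the weight $p-q+1$, and the same block of $\Lambda$ the weight $p-q+2$. Give $T|_{H_p}$ the weight $p+2$ and $V$ the weight $1$. The map $(\Lambda,v)$ preserves weights. By (\ref{order}), a normal solution has only components of positive weight. For such fields, the part of weight $w$ of the right side of (\ref{rec}) involves only components of weight less than $w$. Hence (\ref{rec}) and $v(\hat A)=V$ have exactly one solution, found by a finite induction on $w$.
\end{proof}

\begin{theorem}\label{equiv}
Let $n=2$. For all $\alpha_1,\alpha_2$, formula (\ref{V}) is a bijection from the gauge classes of regular solutions of (\ref{gauss}), (\ref{css}) onto the solutions of (\ref{ev}). In the normal gauge all fields are polynomials in $V$ and its $x$-derivatives.
\end{theorem}

The proofs of Lemma~\ref{normal} and of this theorem remain valid when the functions depend on nilpotent parameters. We shall use this remark twice.

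\begin{proof}
Take a normal solution, and let $Y$ be the $H_{r-2}$-component of $U$. Define two operators on polynomials. The operator $d_2$ divides a monomial by $\xi_2$ when possible and kills it otherwise. The operator $d_1$ sends $\xi_1^ac$, $a>0$, to $\xi_1^{a-1}c$ and kills all other monomials. In positive degrees $\xi_1d_1+\xi_2d_2=1$. Hence, for $d_i$ restricted to $H_r$,
\begin{equation}\label{dd}
\Theta(d_2)=P_1d_1P_1,\qquad \Theta(d_1)=-P_2d_1P_1 .
\end{equation}
The matrix $\rho$ acts on coefficients and commutes with $\xi_i$ and $d_i$. By (\ref{order}),
\[
A_1=B_1+UP_1\pi,\qquad A_2=B_2+UP_2\pi-\rho\,d_1+\cdots,
\]
where the omitted terms lower the degree by at least two. For $r\ge2$ the block $H_{r-1}\to H_{r-1}$ of (\ref{gauss}) reads $f+\Theta(Y)-\rho\,\xi_1d_1=0$. For $r=1$ it reads $f=\rho$. In both cases
\begin{equation}\label{f}
f+\Theta(Y)=\rho\,d_1P_1 .
\end{equation}

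Put $\mathcal L=\nabla_t+\sum\alpha_k\nabla_k^2$. For any column $\chi$, eqs.~(\ref{gauss}) and (\ref{css}) give
\[
[\mathcal L,\nabla_2]\chi=\alpha_1\big(G_1\chi+\nabla_1(ST\chi)+ST\nabla_1\chi\big)=2\alpha_1S\,\partial_1(T\chi),
\]
and likewise $[\mathcal L,\nabla_1]\chi=-2\alpha_2S\,\partial_2(T\chi)$. Since $\mathcal LS=0$, we get $\mathcal Le_{ab}\in\mathcal F_{a+b-1}$. Modulo $\mathcal F_{a+b-2}$ only the commutator with the derivative next to $S$ contributes. It gives $2\alpha_1e_{a,b-1}\partial_1\rho$ if $b>0$, and $-2\alpha_2e_{a-1,0}\partial_2\rho$ if $b=0$. Now apply $\mathcal L$ to $\Phi=\Psi U$:
\[
\mathcal L\Phi=(\mathcal L\Psi)U+\cM U+2\sum_k\alpha_kA_k\partial_kU .
\]
The $H_{r-1}$-component of this identity is
\[
\cM V+2\sum_k\alpha_k(U_k\partial_kV+\xi_k\partial_kY)=2\alpha_1(\partial_1\rho)d_2-2\alpha_2(\partial_2\rho)d_1 .
\]
Apply $\Theta$ and use $\Theta(\xi_k\partial_kY)=P_k\partial_k\Theta(Y)$. By (\ref{dd}) and (\ref{f}), each side contains the term $2\sum\alpha_k(\partial_k\rho)P_kd_1P_1$. It cancels, and (\ref{ev}) remains.

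Conversely, let $V$ solve (\ref{ev}). At a fixed time take the normal fields of Lemma~\ref{normal}. Deform them to first order in $\epsilon$, $\epsilon^2=0$, with the velocities prescribed by (\ref{css}) for $A_t=0$. This preserves (\ref{gauss}), because
\[
\nabla_1\dot A_2-\nabla_2\dot A_1=\sum_k\alpha_k\nabla_kG_k=\dot ST+S\dot T .
\]
The gauge transformation $g=1+\epsilon\dot\Psi$ restores normality and produces $A_t=\dot\Psi$, a differential polynomial in $V$. The computation above used (\ref{css}) at one time only, so $\dot V=\cK[V]=V_t$. By the uniqueness in Lemma~\ref{normal}, the velocities of the normalized deformation are the true time derivatives of the normal fields. Hence (\ref{css}) holds. Finally, $A_t$ is unique: two choices would differ by a matrix that annihilates $S$ and commutes with $\nabla_1,\nabla_2$, and so annihilates $\Psi$.
\end{proof}

Let us locate the solutions (\ref{old}) in this picture. Mark their matrices, of arbitrary size, with primes, and put $\beta_{r-1}=\pi'$. The relation $\xi_1\beta_pB_2'=\xi_2\beta_pB_1'$ implies $\beta_pB_i'=\xi_i\beta_{p-1}$ for a map $\beta_{p-1}$ with values in $H_{p-1}$. This relation holds for $p=r-1$, and it passes from $p$ to $p-1$ because $[B_1',B_2']=0$. Thus $\beta=(\beta_{r-1},\dots,\beta_0)$ satisfies $\beta B_i'=B_i\beta$ and $\pi\beta=\pi'$. Multiply the compatibility condition of (\ref{old}) by $\beta$. It says that $A_i=B_i+\beta U'P_i\pi$ has zero curvature. These fields are normal, so $T=0$ by Lemma~\ref{normal}. Conversely, if $T=0$, then on a box we can gauge $A_\mu$ to zero, which gives (\ref{old}). Hence \emph{the solutions of \cite{Z} are locally exactly those with $T=0$}. The trace of (\ref{f}) gives a simple test:
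\begin{equation}\label{test}
\partial_1\tr U_2-\partial_2\tr U_1=\tr TS .
\end{equation}

\subsection{On the general solution}

Let $\alpha_1=\alpha$ and $\alpha_2=0$; the case $\alpha_1=0$ is symmetric. Eq.~(\ref{ev}) becomes
\begin{equation}\label{red}
\begin{gathered}
P_1Z_2=P_2Z_1,\qquad Z_1=\partial_tU_1+\alpha(\partial_1^2U_1+2U_1\partial_1U_1),\\
Z_2=\partial_tU_2+\alpha\big(2\partial_1\partial_2U_1-\partial_1^2U_2+2\partial_1(U_2U_1)-2(\partial_1U_1)U_2\big).
\end{gathered}
\end{equation}
For $\alpha=1$ this is eq.~(13) of \cite{Z}.

\begin{theorem}\label{gen}
Let $S$ and $T$ solve the linear equations
\begin{equation}\label{heat}
S_t+\alpha\partial_1^2S=0,\qquad T_t-\alpha\partial_1^2T=0
\end{equation}
on a box, and find $\Gamma$ from the compatible quadratures
\begin{equation}\label{Gam}
\partial_1\Gamma=ST,\qquad \Gamma_t=\alpha\big(S\partial_1T-(\partial_1S)T\big).
\end{equation}
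Build $\Psi$ and $\Phi$ from $e_{ab}=\partial_1^a(\partial_2+\Gamma)^bS$. Then $V=\pi\Psi^{-1}\Phi$ solves (\ref{red}) wherever $\det\Psi\ne0$. Every solution of (\ref{red}) on a box has this form, with $\det\Psi\neq0$ on the whole box.
\end{theorem}

\begin{proof}
Eqs.~(\ref{heat}), (\ref{Gam}) are (\ref{gauss}), (\ref{css}) with $A_1=A_t=0$ and $A_2=\Gamma$. So the first statement follows from Theorem~\ref{equiv}. Conversely, the normal fields of any solution satisfy $F_{t1}=0$. Hence there is an invertible $g$ with $\partial_1g=gA_1$ and $g_t=gA_t$. The gauge transformation by $g^{-1}$ gives $A_1=A_t=0$ and $\Psi=g$.
\end{proof}

The initial values of $S$ and $T$ are $2sN=RM$ functions of two variables, one for each entry of $V$. The solutions of \cite{Z} use only the $RM/2$ functions in $S$.

\subsection{On the Cauchy problem}

For real $\alpha\neq0$ one of the equations (\ref{heat}) is a backward heat equation. We therefore take the Schr\"odinger form, with imaginary $\alpha\ne0$. Let $\cS$ be the Schwartz class on $\mathbb R^2$.

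\begin{theorem}\label{cauchy}
Let $V_0\in\cS$. Solving one linear ODE, eqs.~(\ref{heat}) and the quadratures (\ref{Gam}) produces smooth matrices $\Psi,\Phi$ on $\mathbb R^2\times\mathbb R$ with the following properties. There is a largest open interval $I\ni0$ such that $\det\Psi$ has no zeros on $\mathbb R^2\times I$. The function $V=\pi\Psi^{-1}\Phi$ belongs to $C^\infty(I,\cS)$ and solves (\ref{red}) with $V(0)=V_0$. Any solution in $C^\infty(I',\cS)$ with this initial value, on an interval $I'\ni0$, satisfies $I'\subset I$ and equals $V$.
\end{theorem}

\begin{proof}
Write $X\approx_\pm X'$ if $X-X'$ and all its derivatives decay faster than any power of $|x|$ in the half-plane $\pm x_1\ge0$, locally uniformly in $t$. Put $\eta=x_1B_1-\alpha tB_1^2$. Since $B_1$ is nilpotent, $e^{\pm\eta}$ are polynomials with determinant $1$.

The normal fields $\hat A_1,\hat A_2,T^0$ of $V_0$ lie in $\cS$. At $t=0$ solve
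\begin{equation}\label{h}
\partial_1h=h\,e^\eta\hat A_1e^{-\eta},\qquad h\to1\quad(x_1\to-\infty).
\end{equation}
The coefficient lies in $\cS$. So $h$, $h^{-1}$ and their derivatives are bounded, and $h\approx_\pm h_\pm(x_2)$, where $h_-=1$ and $h_+-1$ is a Schwartz function. With $g=he^\eta$ we have $\partial_1g=gA_1$. Take the initial values
\[
S_0=g\iota,\qquad T_0=T^0g^{-1}\in\cS,\qquad \Gamma_0=gA_2g^{-1}-(\partial_2g)g^{-1}.
\]
Then $\Gamma_0\approx_\pm\Gamma_\pm:=h_\pm B_2h_\pm^{-1}-h_\pm'h_\pm^{-1}$.

Let $\theta(x_1)$ be smooth, equal to $0$ for $x_1<-1$ and to $1$ for $x_1>1$. Put $S_*=(1+\theta(h_+-1))e^\eta\iota$. Then $\cM S_*\in C^\infty(\mathbb R,\cS)$ and $S_0-S_*(0)\in\cS$. By the Fourier transform and Duhamel's formula, (\ref{heat}) has a unique solution with the given initial values such that $S-S_*$ and $T$ lie in $C^\infty(\mathbb R,\cS)$. Integrating the second equation of (\ref{Gam}) from $\Gamma_0$ gives $\Gamma\approx_\pm\Gamma_\pm$, and the first equation is preserved.

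Since $(\partial_2+\Gamma_\pm)h_\pm=h_\pm(\partial_2+B_2)$ as operators, we obtain $e_{ab}\approx_\pm h_\pm e^\eta B_1^aB_2^b\iota$. Thus
\[
\Psi\approx_\pm h_\pm e^\eta,\qquad \det\Psi\approx_\pm\det h_\pm,\qquad \Phi\approx_\pm0 .
\]
So $\det\Psi$ is bounded away from zero for large $|x|$, locally uniformly in $t$. At $t=0$ we have $\Psi=g$, which is invertible. Hence $I$ exists. On $I$ the derivatives of $\Psi^{-1}$ grow at most polynomially, so $V\in C^\infty(I,\cS)$. It solves (\ref{red}) by Theorem~\ref{gen}, and $V(0)=V_0$ by gauge invariance.

Now take any solution on $I'$, and define $h$ by (\ref{h}) at every time. For $V=0$ the normal gauge has $A_t=-\alpha B_1^2$. So $\hat A_t=A_t+\alpha B_1^2$ lies in $C^\infty(I',\cS)$. Because $F_{t1}=0$, the matrix $h_t-he^\eta\hat A_te^{-\eta}$ solves the ODE in (\ref{h}). It vanishes at $x_1=-\infty$, hence everywhere. Therefore $h_+$ does not depend on $t$, and $g=he^\eta$ satisfies $g_t=gA_t$. The gauge transformation by $g^{-1}$ gives a solution of (\ref{heat}), (\ref{Gam}) in the above classes with the above initial values. By linear uniqueness it is the one already constructed. Its matrix $\Psi=g$ is invertible on $I'$, which proves the last statement.
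\end{proof}

\subsection{On the commuting flows}

By a symmetry we mean a flow $V_\tau=Q[V]$ that commutes with (\ref{ev}), where $Q$ is a polynomial with constant coefficients in the entries of $V$ and their $x$-derivatives.

\begin{theorem}\label{sym}
Let $n=2$. If $\alpha_1\alpha_2=0$, eq.~(\ref{ev}) has infinitely many linearly independent commuting symmetries. If $\alpha_1\alpha_2\ne0$, its symmetries form a finite-dimensional space. For $s=1$ this space is spanned by $\partial_1V$, $\partial_2V$ and $\cK[V]$.
\end{theorem}

\begin{proof}
Let $\alpha_2=0$. In the gauge $A_1=0$ define, for $m\ge1$,
\[
S_{t_m}=-\partial_1^mS,\quad T_{t_m}=(-\partial_1)^mT,\quad
\Gamma_{t_m}=-\sum_{j=0}^{m-1}(\partial_1^{m-1-j}S)(-\partial_1)^jT .
\]
These flows preserve $\partial_1\Gamma=ST$. They commute on $S$ and $T$. The commutator of two of them on $\Gamma$ is a bilinear expression in $S,T$ with constant coefficients whose $x_1$-derivative vanishes identically, so it is zero. Replacing $\partial_1$ by $\nabla_1$ makes the flows gauge covariant. By Lemma~\ref{normal} they therefore induce commuting polynomial flows of $V$, and $m=2$ gives (\ref{red}). They are independent, because $\rho=TS$ is a differential polynomial in $V$ and $\rho_{t_m}$ contains the term $((-\partial_1)^mT)S$.

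Now let $\alpha_1\alpha_2\ne0$. Put $\langle k,k'\rangle=\alpha_1k_1k_1'+\alpha_2k_2k_2'$ and $\omega(k)=\langle k,k\rangle$.

\emph{Step 1: Hamiltonian form.} Direct variation shows that (\ref{ev}) is
\begin{gather*}
\Theta(V_t)=\frac{\delta}{\delta V}\int(\alpha_1h_{12}-\alpha_2h_{21})\,dx,\\
h_{ij}=\tr\big[(\partial_jU_i-\partial_iU_j+2U_jU_i)\partial_iU_i\big].
\end{gather*}
(The part with $\alpha_1$ is (\ref{red}); exchange the indices for the other part.) The form $(v,v')=\tr v\Theta(v')$ is skew and nondegenerate. For constant $V_0$ write $\cK[V_0+v]=\Omega v+\frac12\cB(v,v)$. We evaluate $\Omega$ and $\cB$ on waves $ve^{k\cdot x}$ and denote the symbol of $\Omega$ by $\Omega(k)$. The second and third variations are symmetric. Hence $-\Omega(-k)$ is adjoint to $\Omega(k)$, and $(v_3,\cB(v_1,v_2))$ is symmetric in three waves whose wave vectors add up to zero.

\emph{Step 2: linear waves.} Take $A_\mu=0$, $T=0$, and let $S$ have the rows $\sigma_ae^{\kappa_a\cdot x-\omega(\kappa_a)t}$, $a=1,\dots,N$. Here the distinct points $\kappa_a\in\C^2$ form $s$ groups of $r(r+1)/2$ generic points, and $\sigma_a$ is the $j$-th unit row in the $j$-th group. This solution is regular and gives a constant $V_0$.

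Perturb it by giving $T$ the single nonzero column $y\,e^{(k-\kappa_a)\cdot x+\omega(k-\kappa_a)t}$ in position $a$, with $y\in\C^s$. The linearized curvature equations are solved by matrices $A_\mu$ whose only nonzero column is the $a$-th, with entries
\begin{equation}\label{wave}
(A_1,A_2,A_t)_{ba}=\frac{\sigma_by}{m_1}\,\big(0,\ 1,\ \alpha_2(m-2\kappa_b)_2\big)\,
e^{m\cdot x+\langle m,\,m-2\kappa_b\rangle t},
\end{equation}
where $m=k-\kappa_a+\kappa_b$. For generic $k$ the forced equation for the perturbation of $S$ has an exponential solution. The resulting perturbation of $V$ is
\[
v_a(k,y)\,e^{k\cdot x+\nu_a(k)t},\qquad \nu_a(k)=\omega(k)-2\langle k,\kappa_a\rangle .
\]
It is rational in $k$ and linear in $y$. It is nonzero for $y\ne0$, since $T\Psi$ is a function of $V$. So $\nu_a(k)$ is an eigenvalue of $\Omega(k)$ with at least $s$ independent eigenvectors. By Step~1 the same holds for $-\nu_a(-k)$. These $2N$ eigenvalues are distinct for generic $k$, and $2Ns=RM$. So we have a full basis of eigenvectors. We label the eigenvectors of $\Omega(-k)$ with eigenvalue $-\nu_a(k)$ by rows $w$, so that $(v_a^*(-k,w),v_a(k,y))=wy$.

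\emph{Step 3: a resonant interaction.} Take $b\ne a$, or $b=a$ if $N=1$. Put $m=p-\kappa_a+\kappa_b$. The resonance $\nu_a(p)+\nu_b(q)=\nu_a(p+q)$ defines the irreducible quadric
\[
\Sigma:\quad\langle m,q\rangle=0 .
\]
Let $(p,q)\in\Sigma$ be generic. Put $v_1=v_a(p,y)$ and $v_2=v_b(q,z)$, with exponential factors $E_1,E_2$. Let $v_a(p+q,u)$ be the component of $\cB(v_1,v_2)$ in the resonant eigenspace. We claim that
\begin{equation}\label{amp}
u=\gamma(p,q)\,(\sigma_by)\,z,\qquad \gamma\ne0 .
\end{equation}
With $\epsilon_1^2=\epsilon_2^2=0$ and a suitable constant $v'$, eq.~(\ref{ev}) has the solution
\[
V_0+\epsilon_1v_1E_1+\epsilon_2v_2E_2+\epsilon_1\epsilon_2\big(t\,v_a(p+q,u)+v'\big)E_1E_2 .
\]
Take its normal fields. Apply a gauge transformation, built from the exponentials only, that brings the terms of order zero and one to the form of Step~2. The $\epsilon_1\epsilon_2$-term of the $a$-th column of $T$ is then $(tu+u')e^{l\cdot x+\omega(l)t}$, with $l=p+q-\kappa_a$ and constant $u'$. To this order the equation for $T$ is
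\[
T_t-\sum_k\alpha_k\partial_k^2T=TA_t-\sum_k\alpha_k\big(2(\partial_kT)A_k+T\partial_kA_k\big).
\]
Its left side gives $u\,e^{l\cdot x+\omega(l)t}$. For $b\ne a$, only the product of the second wave of $T$ with the first wave (\ref{wave}) contributes to the $a$-th column on the right. This gives (\ref{amp}) with
\[
\gamma=\frac{\alpha_2}{m_1}\big((m-2\kappa_b)_2-2(q-\kappa_b)_2-m_2\big)=-\frac{2\alpha_2q_2}{m_1}.
\]
For $N=1$ both products contribute, and $\gamma=-2\alpha_2(q_2/p_1+p_2/q_1)$. Neither expression vanishes identically on $\Sigma$.

By the symmetry in Step~1, the resonant component of the interaction $\cB(v_a(p,y),v_a^*(-p-q,w))$ is
\begin{equation}\label{cross}
-\gamma\,(\sigma_by)\,v_b^*(-q,w).
\end{equation}

\emph{Step 4: symmetries with $Q[V_0]=0$.} They form a subspace of codimension at most $RM$. Expand $Q[V_0+v]=\ell v+\frac12Q_2(v,v)+\cdots$. Terms of degree one in the commutation condition give $[\ell(k),\Omega(k)]=0$. So $\ell$ acts on the two kinds of eigenvectors by $y\mapsto\ell_a(k)y$ and $w\mapsto w\ell_a^*(k)$, with rational $s\times s$ matrices $\ell_a,\ell_a^*$. On eigenvectors with eigenvalues $\nu',\nu''$, terms of degree two give
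\[
\ell\cB(v_1,v_2)-\cB(\ell v_1,v_2)-\cB(v_1,\ell v_2)=(\Omega-\nu'-\nu'')Q_2(v_1,v_2).
\]
The right side has no resonant component. Choose $y$ with $\sigma_by=1$. Then (\ref{amp}) yields
\begin{equation}\label{fe}
\ell_a(p+q)=\ell_b(q)+\big(\sigma_b\ell_a(p)y\big)\cdot1\qquad\text{on }\Sigma .
\end{equation}
Parametrize $\Sigma$ by $m=\lambda(1,c)$, $q=\lambda'(-\alpha_2c,\alpha_1)$, and apply $\partial_\lambda\partial_{\lambda'}$ to (\ref{fe}). Each entry $\phi$ of $\ell_a$ satisfies
\[
-\alpha_2c\,\phi_{k_1k_1}+(\alpha_1-\alpha_2c^2)\phi_{k_1k_2}+\alpha_1c\,\phi_{k_2k_2}=0
\]
for generic $c$. Hence $\phi_{k_1k_2}=0$ and $\alpha_2\phi_{k_1k_1}=\alpha_1\phi_{k_2k_2}$. So $\phi$ is a linear combination of $1,k_1,k_2,\omega$.

If all $\ell_a$ vanish, (\ref{cross}) gives in the same way $\ell_a^*(p+q)=\ell_b^*(q)$ on $\Sigma$. Differentiating in $\lambda$ shows that $\ell_a^*$ is constant.

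Finally, suppose $\ell=0$ and $Q\ne0$. Let $Q_d$, $d\ge2$, be the lowest homogeneous part of $Q$. Its value on $d$ eigenvectors is annihilated by $\Omega(\sum k^{(j)})-\sum\nu^{(j)}$. This matrix is invertible for generic wave vectors, since its eigenvalues contain the cross terms $\pm2\langle k^{(i)},k^{(j)}\rangle$. So $Q_d=0$, a contradiction. Thus $Q$ is determined by finitely many constants.

\emph{Step 5: the case $s=1$.} The matrix $V_0$ depends on $2N=RM$ parameters $\kappa$. The simple eigenvalues $\nu_a(k)$ determine $\kappa$, also to first order. So the map $\kappa\mapsto V_0$ has an invertible differential. For any symmetry, terms of degree one give $\cB(Q[V_0],\cdot)=[\ell,\Omega]$. The left side is the derivative of $\Omega$ in the direction $Q[V_0]$. A commutator with $\Omega$ does not move simple eigenvalues, so $Q[V_0]=0$. This holds on an open set of constants, hence for all constants. Therefore $\ell(0)=0$.

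The polynomials $\ell_a(k)$ are eigenvalues of $\ell(k)$, so they vanish at $k=0$. The symmetries $\partial_1V,\partial_2V,\cK$ have $\ell_1=k_1,k_2,\nu_1(k)$ respectively. After subtracting a combination of them we may assume $\ell_1=0$. Then (\ref{fe}) with $a=1$ gives $\ell_b=0$ for all $b$. The constants $\ell_a^*$ are eigenvalues of $\ell(0)=0$, so they vanish too. By Step~4, $Q=0$.
\end{proof}

\subsection{On the case $n\ge3$}

In higher dimensions the constraint (\ref{con}) excludes curvature. For an $N\times s$ matrix $S$, let $\Psi$ and $\Phi$ be the Wronskian matrices $\xi^\mu c\mapsto(\partial^\mu S)c$ on $E$ and on $H_r$. Here $N=s\binom{n+r-1}{n}$.

\begin{theorem}\label{high}
Let $n\ge3$ and let the $\alpha_k$ be arbitrary. A function $V$ on a box solves (\ref{con}), (\ref{ev}) if and only if $V=\pi\Psi^{-1}\Phi$, where $\cM S=0$ and $\det\Psi\ne0$. The matrix $S$ is unique up to a constant invertible left factor.
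\end{theorem}

We use the form $\xi=\sum\xi_i\,dx_i$ and write $\Theta(X)=\xi\wedge X\xi$. With $\mathbf u=V\xi$ we have $f=d\mathbf u+\mathbf u\wedge\mathbf u$, and (\ref{con}) reads $\xi\wedge f=0$.

\begin{lemma}\label{kos}
Let $n\ge3$, and let $\phi$ be a 2-form with values in linear maps $H_{r-1}\to H_p$. If $\xi\wedge\phi=0$ and $\phi\wedge\xi=0$, then $\phi=\Theta(X)$ for some $X:H_r\to H_{p-1}$.
\end{lemma}

\begin{proof}
The Koszul complex of multiplication by $\xi$ on polynomial forms is exact in form degrees less than $n$ \cite[Ch.~17]{E}. So $\phi=\xi\wedge b$. If $r>1$, the 2-form $b\wedge\xi$ on $H_{r-2}$ satisfies the same hypotheses. By induction on $r$ it equals $\xi\wedge X'\xi$. Replacing $b$ by $b-\xi X'$ keeps $\phi$ and gives $b\wedge\xi=0$; for $r=1$ this condition is void. It means that $X(\xi_iq)=b_iq$ is well defined on monomials. Then $b=X\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
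The Wronskian solutions are of the form (\ref{old}), so they solve the equations \cite{Z}. For the converse we look for $U=(U^{(r-1)},\dots,U^{(0)}):H_r\to E$ with $U^{(r-1)}=V$, such that $A_i=B_i+UP_i\pi$ has zero curvature. In components this condition is
\begin{equation}\label{flat}
\phi^p+\Theta(U^{(p-1)})=0,\qquad
\phi^p=dU^{(p)}\wedge\xi+U^{(p)}\xi\wedge\mathbf u,\qquad 0\le p<r,
\end{equation}
with $U^{(-1)}=0$. We solve it for decreasing $p$. Always $\phi^p\wedge\xi=0$. For $p=r-1$ we have $\phi^p=f$, so $\xi\wedge\phi^p=0$. If (\ref{flat}) holds for $p+1$, then
\[
\xi\wedge\phi^p=-d\Theta(U^{(p)})+\Theta(U^{(p)})\wedge\mathbf u
=d\phi^{p+1}-\phi^{p+1}\wedge\mathbf u=-U^{(p+1)}\xi\wedge f=0 .
\]
Lemma~\ref{kos} gives $U^{(p-1)}$, and for $p=0$ it gives $\phi^0=0$. By Lemma~\ref{inj}(a) the solution is unique, and it is a differential polynomial in $V$.

Choose an invertible $\Psi$, smooth in $(x,t)$, with $\partial_i\Psi=\Psi A_i$. Then $\Psi$ and $\Phi=\Psi U$ are the Wronskian matrices of $S=\Psi\iota$. Moreover,
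\[
\cM\Phi=(\cM\Psi)U+\Psi\mathcal E,\qquad \mathcal E=\cM U+2\sum_k\alpha_kA_k\partial_kU .
\]
Since $\Theta(U^{(r-2)})=-f$, eq.~(\ref{ev}) says that $\Theta(\pi\mathcal E)=0$. Hence $\pi\mathcal E=0$. The matrix $\mathcal E$ is the first variation of $U=\Psi^{-1}\Phi$ under $S\to S+\epsilon\cM S$. Every Wronskian quotient satisfies (\ref{flat}), and so is determined by its component $V$. Therefore $\mathcal E=0$.

It follows that $\partial_i(\cM\Psi)=(\cM\Psi)A_i$, so $\cM\Psi=c(t)\Psi$. Replace $S$ by $g(t)S$, where $g'=-gc$. This keeps $V$ and gives $\cM S=0$. Two matrices $S$ with the same $V$ have the same $A_i$. They thus differ by a left factor depending only on $t$, which is constant if both satisfy $\cM S=0$.
\end{proof}

\section{Example}

Let $n=r=2$, $s=1$, $\alpha_1=1$, $\alpha_2=0$, and write $x=x_1$, $y=x_2$. In monomial bases
\[
P_1=\begin{bmatrix}1&0\\0&1\\0&0\end{bmatrix},\qquad
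P_2=\begin{bmatrix}0&0\\1&0\\0&1\end{bmatrix},\qquad
V=\begin{bmatrix}u_1&v_1&w_1\\u_2&v_2&w_2\end{bmatrix},
\]
and (\ref{red}) is the six-field system of \cite[Sec.~3]{Z}. Take a column $S$ of three solutions of $S_t+S_{xx}=0$ and a row $T$ of three solutions of $T_t=T_{xx}$. Find $\Gamma$ from (\ref{Gam}) and put $D=\partial_y+\Gamma$. By Theorem~\ref{gen} the general solution is given by the first two rows of
\[
\big[\,S_x\ \ DS\ \ S\,\big]^{-1}\big[\,S_{xx}\ \ (DS)_x\ \ D^2S\,\big].
\]
Eq.~(\ref{test}) reads
\[
(v_1+w_2)_x-(u_1+v_2)_y=TS .
\]
The left side vanishes on every solution constructed in \cite{Z}.

For an explicit family, let $\tau(x,y,t)$ be any solution of $\tau_t=\tau_{xx}$, and take
\begin{gather*}
S=\big(1,\ x,\ y+\tfrac12x^2-t\big)^{\top},\qquad T=(\tau_{xxx},0,0),\\
\Gamma=\big(\tau_{xx}S-\tau_xS_x+(\tau-1)S_{xx}\big)\,(1,0,0).
\end{gather*}
Then
\begin{gather*}
DS=\tau S_{xx}-\tau_xS_x+\tau_{xx}S,\qquad (DS)_x=\tau_{xxx}S,\\
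D^2S=\tau_yS_{xx}-\tau_{xy}S_x+\tau_{xxy}S+\tau_{xx}DS .
\end{gather*}
Where $\tau\ne0$ we obtain
\[
u_1=\frac{\tau_x}{\tau},\quad u_2=\frac1\tau,\quad v_1=v_2=0,\quad
w_1=\frac{\tau_x\tau_y}{\tau}-\tau_{xy},\quad w_2=\frac{\tau_y}{\tau}+\tau_{xx}.
\]
Here $TS=\tau_{xxx}$. If this function is not identically zero, the solution cannot be obtained from (\ref{old}) with matrices of any size.

\section{Conclusions}

For the matrices (\ref{P}) we have found the general solution of eqs.~(\ref{con}), (\ref{ev}) when $n\ge3$, and when $n=2$ with $\alpha_1\alpha_2=0$. In the first case the Wronskian dressing is complete. In the second it supplies half of the arbitrary functions, and the other half enters through the curvature. In the remaining case, $n=2$ with $\alpha_1\alpha_2\ne0$, the equation is a Chern--Simons--Schr\"odinger system with only finitely many independent polynomial symmetries. We do not give its general solution, and we do not exclude nonlocal symmetries.

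For $n=2$ these results cover every pair $P_1,P_2$ for which (\ref{ev}) determines $V_t$. Pairs with degenerate $\Theta$, which include the classical case $R=M$, are not treated. Neither are matrices other than (\ref{P}) when $n\ge3$.

\end{document}
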